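# The zeros of Sobolev orthogonal polynomials need not be bounded, but more than half of them are

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open problem whether the Sobolev orthogonal polynomials of compactly supported measures have uniformly bounded zeros. We show that they need not. For a generic pair of $C^\infty$ weights that are positive on $(-1,1)$ and zero elsewhere, both the zeros and the critical points are dense in $\mathbb C$. We also determine how many zeros can escape. For arbitrary measures on $[-1,1]$, at most $\lfloor (n-1)/2\rfloor$ zeros of the $n$th polynomial lie outside a disc of absolute radius, and this number is sharp for every $n$. Finally, if the first measure satisfies a Poincaré inequality, then all zeros are bounded, whatever the second measure is.

## 1. Introduction

Let $\mu_0,\mu_1$ be finite positive Borel measures on $I=[-1,1]$, and put

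$$\langle p,q\rangle=\int p\,\overline q\,d\mu_0+\int p'\,\overline{q'}\,d\mu_1,\qquad \|p\|^2=\langle p,p\rangle .$$

Let $\Pi_n$ be the space of polynomials of degree at most $n$. If the form is positive definite on $\Pi_{n-1}$, there is a unique monic polynomial $S_n$ of degree $n$ orthogonal to $\Pi_{n-1}$. It is real and depends continuously on finitely many moments of the two measures. For $n\ge1$ it has a zero in $I$, because $\int S_n\,d\mu_0=0$.

In our theorems $\mu_0$ has infinite support, so every $S_n$ exists. Zeros are counted with multiplicity, and $\mathcal Z(p)$ denotes the zero set of $p$.

When $\mu_1=0$, all zeros lie in $I$. Althammer [3] showed in 1962 that in general they can leave $I$. This leads to a basic question.

> **Problem.** For a fixed pair of compactly supported measures, is $\bigcup_n\mathcal Z(S_n)$ always bounded?

The problem matters because a bound on the zeros is the hypothesis under which $n$th root asymptotics are derived in [11]. It is stated as open by Rodríguez and Sigarreta [17] in 2008, and again by Escribano and Gonzalo [7] in 2023.

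### Previous results

The known results are sufficient conditions.

* The zeros are bounded if multiplication by $x$ is bounded in the Sobolev norm, for example if $\mu_1\le C\mu_0$ (López Lagomasino, Pijeira and Pérez Izquierdo [11, 12]). Criteria for boundedness of this operator are developed in [4, 7, 8, 16, 17]. See [5, 6] for other results on the location of zeros and critical points.
* If both measures satisfy Szegő's condition on $I$, then $S_n$ has strong asymptotics off $I$, and all zeros approach $I$ (Martínez-Finkelshtein [14]).
* If both measures are regular with support $I$, for example if they have a.e. positive densities, then the zeros and critical points have the arcsine limit distribution (Gautschi and Kuijlaars [9]). This leaves $o(n)$ of them uncontrolled.

To our knowledge, there was neither a counterexample nor a bound on a fixed proportion of the zeros valid for all measures.

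### New results

Let $\mathcal W$ be the set of pairs $(w_0,w_1)$ of functions in $C^\infty(\mathbb R)$ that are positive on $(-1,1)$ and zero elsewhere, with the $C^\infty$ topology. We take $d\mu_i=w_i\,dx$.

For subsets of $\mathbb C$, write $E_j\to E$ if every point of $E$ is a limit of points $z_j\in E_j$, and every compact set disjoint from $E$ meets only finitely many $E_j$.

**Theorem 1.** *There is a dense $G_\delta$ set of pairs in $\mathcal W$ with the following property. For every closed set $E\subset\mathbb C$ that contains $I$ and is symmetric about $\mathbb R$, there are $n_j\to\infty$ such that*

$$I\cup\mathcal Z(S_{n_j})\to E\qquad\text{and}\qquad I\cup\mathcal Z(S'_{n_j})\to E .$$

*In particular, the zeros of the $S_n$ are dense in $\mathbb C$, and so are their critical points.*

This answers the Problem in the negative. It also shows that positivity of the densities cannot replace Szegő's condition in [14]. Indeed, for these weights there is no disc off $I$ on which the classical $n$th root or ratio asymptotics hold uniformly. The former would make the disc eventually free of zeros, and the latter would make the zeros in it eventually independent of $n$. The cases $E=\mathbb C$ and $E=I$ together exclude both.

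The next two theorems give the correct general statement.

**Theorem 2.** *For all $\mu_0,\mu_1$ on $I$ and all $n\ge1$:*

1. *at most $\lfloor (n-1)/2\rfloor$ zeros of $S_n'$ lie in $|z|>55$;*
2. *at most $\lfloor (n-1)/2\rfloor$ zeros of $S_n$ lie in $|z|>1513$.*

**Theorem 3.**

1. *Let $n\ge3$, and let $q$ be any real monic polynomial of degree $\lfloor (n-1)/2\rfloor$. There is a sequence of pairs in $\mathcal W$ whose polynomials $S_n$ converge to a polynomial divisible by $q$. Neither count in Theorem 2 can be lowered, even if the radii are allowed to depend on $n$.*
2. *Let $R_n>0$ and $k_n\to\infty$ be arbitrary sequences. There is a single pair of purely atomic measures, both with support $I$, such that for infinitely many $n$ at least $n/2-k_n$ zeros of $S_n$ lie in $|z|>R_n$.*

Our last theorem is a boundedness criterion that places no condition on $\mu_1$.

**Theorem 4.** *Suppose that $\int|p|^2d\mu_0\le C^2\int|p'|^2d\mu_0$ for all polynomials $p$ with $\int p\,d\mu_0=0$. Then, for every $\mu_1$ on $I$ and every $n\geq 1$, the zeros of $S_n'$ lie within distance $C$ of $I$, and the zeros of $S_n$ lie in $|z|\le 31+15C$.*

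This applies to every Jacobi measure, and to $d\mu_0=dx$ with $C=2/\pi$. The multiplication operator may be unbounded here. For $d\mu_0=dx$, $\mu_1=\delta_0$ and $p=(1-x^2)^k$, we have $\|p\|\to0$ while $\|xp\|\ge1$.

We have not tried to optimize the radii in Theorems 2 and 4.

### The method

The proof of Theorem 1 uses degree-dependent weights, whose ratio follows the *balancing* idea of Alfaro, Moreno-Balcázar, Peña and Rezola [2], which goes back to [1] for bounded supports. In a fixed Sobolev product the derivative term normally dominates. Multiplying it by a degree-dependent factor, the inverse square of the factor by which differentiation enlarges polynomials of that degree, makes both measures visible in the asymptotics.

Our construction is local. Start with weights supported in a smaller interval $[-b,b]$. At a point $x>b$, differentiation multiplies an orthogonal polynomial of degree $N$ by about $N/\sqrt{x^2-b^2}$. Near such points we add narrow bumps to $w_1$ and $w_0$ in the balanced ratio $(x^2-b^2)/N^2$. Their positions let us prescribe zeros of one Sobolev polynomial. The bumps depend on $N$, but they are exponentially small. Baire's theorem therefore turns these varying inner products into a single fixed one.

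The underlying obstruction is the classical singularity of Birkhoff interpolation [10]. For example, $\mu_0=\delta_{-1}+\delta_1$ and $\mu_1=\delta_\varepsilon$ give

$$S_3(x)=(x^2-1)\Big(x-\frac{3\varepsilon^2-1}{2\varepsilon}\Big).$$

Apart from textbook analysis, the only result we use is Rakhmanov's theorem.

## 2. Two lemmas on ordinary orthogonal polynomials

Fix $0<b<1$ and put $D=\mathbb C\setminus[-b,b]$. Let

$$\varphi(z)=\frac{z+\sqrt{z^2-b^2}}{b},\qquad \psi(z)=\frac{\varphi'(z)}{\varphi(z)}=\frac1{\sqrt{z^2-b^2}},$$

where $\varphi$ maps $D$ conformally onto $\{|w|>1\}$. Convergence of holomorphic functions always means locally uniform convergence.

Let $\sigma$ be a finite measure on $[-b,b]$ with a.e. positive density. Let $p_N$ be its orthonormal polynomials, with positive leading coefficients. They have no zeros in $D$. Rakhmanov's theorem [15] (see also [13]) states that

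$$p_{N+1}/p_N\to\varphi\quad\text{in }D. \tag{1}$$

Taking Cesàro means of the logarithms of the moduli, and of the logarithmic derivatives, gives

$$\frac1N\log|p_N|\to\log|\varphi|,\qquad \frac{p_N'}{Np_N}\to\psi \tag{2}$$

locally uniformly in $D$.

**Lemma 5.** *Put $\Lambda(z)=(|z|+1)^2/\operatorname{dist}(z,[-b,b])^2$. For $g\in\Pi_k$ and $z\in D$,*

$$|g(z)|\le\Lambda(z)\,|p_k(z)|\,\|g\|_{L^2(\sigma)} .$$

It will be important that $\Lambda$ does not depend on $\sigma$.

*Proof.* The function $\big(g(x)p_k(z)-g(z)p_k(x)\big)/(z-x)$ is a polynomial in $x$ of degree less than $k$. It is therefore orthogonal to $p_k$, which gives

$$p_k(z)\int\frac{g(x)p_k(x)}{z-x}\,d\sigma(x)=g(z)\int\frac{p_k(x)^2}{z-x}\,d\sigma(x).$$

Let $\delta=\operatorname{dist}(z,[-b,b])$. The left integral has modulus at most $\|g\|_{L^2(\sigma)}/\delta$. By convexity there is a unimodular $\eta$ with $\operatorname{Re}(\eta(z-x))\ge\delta$ on $[-b,b]$. Then

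$$\operatorname{Re}\frac1{\eta(z-x)}\ge\frac{\delta}{(|z|+1)^2},$$

so the right integral has modulus at least $\delta/(|z|+1)^2$. ∎

Define

$$\Phi_N=\frac{p_N}{N\psi}.$$

This function is holomorphic and zero-free in $D$, and real on $D\cap\mathbb R$. By (2), $\Phi_N'/(N\Phi_N)\to\psi$. The next lemma says that $\Phi_N$ is the natural scale for a polynomial whose derivative has scale $p_N$.

**Lemma 6.** *Let $H_N$ be polynomials with $H_N(0)=O(1)$. If $H_N'/p_N\to G$ in $D$ along a sequence of indices, then $H_N/\Phi_N\to G$ in $D$ along the same sequence.*

*Proof.* Write $G_N=H_N'/p_N$. Let $K\subset D$ be compact, and choose $s_0>0$ with $e^{-s_0}\min_K|\varphi|>1$. For $z\in K$ and $0\le s\le s_0$ put $z_s=\varphi^{-1}(e^{-s}\varphi(z))$. Then $dz_s/ds=-1/\psi(z_s)$, so

$$\frac{N\big(H_N(z)-H_N(z_{s_0})\big)}{p_N(z)}=N\int_0^{s_0}\frac{p_N(z_s)}{p_N(z)}\,\frac{G_N(z_s)}{\psi(z_s)}\,ds .$$

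By the second limit in (2), $p_N(z_s)/p_N(z)=\exp(-Ns(1+o(1)))$, with $o(1)$ uniform in $z$ and $s$. After the substitution $s=t/N$, the integrand is bounded by a constant times $e^{-t/2}$. It tends to $e^{-t}G(z)/\psi(z)$, uniformly for $z\in K$ and bounded $t$. Hence the right side tends to $G(z)/\psi(z)$ uniformly on $K$.

The segment from $0$ to $z_{s_0}$ lies within the ellipse $|\varphi|=e^{-s_0}|\varphi(z)|$. The maximum principle for $H_N'$ and the first limit in (2) give

$$|H_N(z_{s_0})|\le\big(e^{-s_0}|\varphi(z)|\big)^Ne^{o(N)} .$$

Thus $NH_N(z_{s_0})/p_N(z)\to0$ uniformly on $K$. ∎

## 3. Proof of Theorem 1

### 3.1. Reduction to a perturbation statement

Let $\mathcal X$ be the set of pairs of nonnegative functions in $C^\infty(\mathbb R)$ that vanish outside $I$. It is a closed subset of a Fréchet space, hence a complete metric space. The set $\mathcal W$ is a dense $G_\delta$ in $\mathcal X$.

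Let $\Gamma$ be a nonempty finite subset of $(\mathbb Q+i\mathbb Q)\setminus\mathbb R$ that is symmetric about $\mathbb R$, and let $\ell\ge1$ be an integer. For $\zeta\in\Gamma$, let $\Delta_\zeta$ be the open disc with centre $\zeta$ and radius $\min(1/\ell,|\operatorname{Im}\zeta|)$.

A holomorphic function $F\not\equiv0$ on $\mathbb C\setminus I$ *fits* $(\Gamma,\ell)$ if it has a zero in every $\Delta_\zeta$ and no zero in the compact set

$$\{z:\ |z|\le\ell,\ \operatorname{dist}(z,I)\ge1/\ell\}\setminus\bigcup_{\zeta\in\Gamma}\Delta_\zeta .$$

This property depends only on the zeros of $F$ off $I$. By Hurwitz's theorem it is an open condition under locally uniform convergence.

Let $U(\Gamma,\ell)$ be the set of pairs in $\mathcal X$ with $w_0\not\equiv0$ such that, for some $n\ge\ell$, both $S_n$ and $S_n'$ fit $(\Gamma,\ell)$. This set is open.

**Proposition 7.** *Every $U(\Gamma,\ell)$ is dense in $\mathcal X$.*

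Assume this for the moment. By Baire's theorem, $\mathcal W\cap\bigcap_{\Gamma,\ell}U(\Gamma,\ell)$ is a dense $G_\delta$. Take a pair in this set, and let $E$ be as in Theorem 1.

For each $\ell$, choose $\Gamma_\ell$ so that each of its points is within $1/\ell$ of $E$, and each point of $E\cap\{|z|\le\ell\}$ is within $1/\ell$ of $\Gamma_\ell$. Choose $n_\ell\ge\ell$ such that $S_{n_\ell}$ and $S_{n_\ell}'$ fit $(\Gamma_\ell,\ell)$.

For large $\ell$, any given point of $E$ is within $2/\ell$ of a zero of each of these polynomials. Also, any given compact set disjoint from $E$ contains no zero of either for large $\ell$. This proves Theorem 1.

### 3.2. Proof of Proposition 7

Consider the pairs $(w_0,w_1)\in\mathcal X$ such that, for some $0<a<b<1$,

$$w_0\not\equiv0,\qquad \operatorname{supp}w_0\subset[-a,a],\qquad \{w_1>0\}=(-b,b).$$

They are dense in $\mathcal X$: replace $w_i(x)$ by $w_i(x/a)$ with $a$ close to $1$, and add small smooth bumps. It therefore suffices to approximate one such pair, which we now fix.

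Write $\|\cdot\|_{w}$ for the norm of $L^2(w\,dx)$. Since $w_1$ is bounded below by a positive constant on $[-a,a]$, there is a constant $C_0$ such that every polynomial $p$ satisfies

$$\|p-p(0)\|_{w_0}\le C_0\|p'\|_{w_1},\qquad |p(0)|\le C_0\big(\|p\|_{w_0}+\|p'\|_{w_1}\big). \tag{3}$$

Let $q(z)=\prod_{\zeta\in\Gamma}(z-\zeta)$ and $d=\deg q$. The polynomial $q$ is real, has no real zeros, and fits $(\Gamma,\ell)$. Fix distinct points $y_1,y_2,\dots$ in a compact subinterval of $(b,1)$.

In Steps 1–5, an integer $m\ge1$ is fixed, $j$ ranges over $1,\dots,m$, and $N\to\infty$. Constants in $O(\cdot)$ may depend on $m$. Put

$$\omega(z)=\prod_{j=1}^m(z-y_j),\qquad d\sigma=\omega^2w_1\,dx,$$

and let $p_N$ and $\Phi_N$ be as in Section 2 for this $\sigma$.

**Step 1: a model polynomial.** Define

$$T_N(z)=\int_0^zp_N(t)\,\omega(t)\,q(t)\,dt,\qquad n=\deg T_N=N+m+d+1 .$$

By Lemma 6,

$$A_N:=T_N/\Phi_N\to\omega q\quad\text{in }D .$$

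Each $y_j$ is a simple zero of $\omega q$. So for large $N$, the function $A_N$ has exactly one zero $x_j=x_{j,N}$ in a small fixed disc about $y_j$. This zero is real by symmetry, and $x_j\to y_j$.

Since $T_N'(y_j)=0$, we have $A_N'+A_N\Phi_N'/\Phi_N=0$ at $y_j$. Hence

$$NA_N(y_j)\to-(\omega q)'(y_j)/\psi(y_j).$$

On the other hand, $A_N(y_j)=(y_j-x_j)\big((\omega q)'(y_j)+o(1)\big)$. Therefore

$$A_N(y_j)=O(1/N),\qquad N(x_j-y_j)\to1/\psi(y_j)\ne0 . \tag{4}$$

**Step 2: the balanced perturbation.** Fix a smooth function $\beta\ge0$ supported in $[-1,1]$ with $\int\beta=1$, and let $\beta_N(x)=N^4\beta(N^4x)$. For large $N$ set

$$w_{0,N}(x)=w_0(x)+\frac{N^6}{\Phi_N(x)^2}\sum_{j=1}^m\beta_N(x-x_j),$$

$$w_{1,N}(x)=w_1(x)+\frac{N^6}{p_N(x)^2}\sum_{j=1}^m\beta_N(x-y_j).$$

The added terms are supported in $(b,1)$. Their coefficients are in the balanced ratio $\Phi_N^2/p_N^2=(x^2-b^2)/N^2$.

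By (2), $1/p_N$ and $1/\Phi_N$ are exponentially small on a fixed complex neighbourhood of $\{y_1,\dots,y_m\}$. By Cauchy's estimates, the same holds near these points for their derivatives of any fixed order. Each derivative of $\beta_N$ grows only polynomially in $N$. Hence

$$(w_{0,N},w_{1,N})\to(w_0,w_1)\quad\text{in }\mathcal X. \tag{5}$$

Let $\|\cdot\|_N$ be the Sobolev norm of the perturbed pair. For a real polynomial $p$,

$$\|p\|_N^2=\|p\|_{w_0}^2+\|p'\|_{w_1}^2+N^6\sum_{j=1}^m\int\left[\Big(\frac p{\Phi_N}\Big)^2\beta_N(x-x_j)+\Big(\frac{p'}{p_N}\Big)^2\beta_N(x-y_j)\right]dx . \tag{6}$$

Take $p=T_N$. We have $\|T_N'\|_{w_1}=\|p_Nq\|_{L^2(\sigma)}\le\max_I|q|$. Also, $T_N/\Phi_N=A_N$ vanishes at $x_j$ and $T_N'/p_N=\omega q$ vanishes at $y_j$. Both functions are therefore $O(N^{-4})$ on the supports of the corresponding bumps. Using (3), we get

$$\|T_N\|_N^2\le(1+C_0^2)\max_I|q|^2+O(N^{-2}).$$

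So there is a constant $M$, **independent of $m$**, such that $\|T_N\|_N\le M$ for all $N\geq N_0(m)$.

**Step 3: the error term.** Let $S^{[N]}$ be the monic Sobolev orthogonal polynomial of degree $n$ for the perturbed pair. Let $\gamma_N$ be the leading coefficient of $T_N$. Then

$$h_N=T_N-\gamma_NS^{[N]}$$

is the orthogonal projection of $T_N$ onto $\Pi_{n-1}$, so $\|h_N\|_N\le M$.

In particular, $h_N(0)=O(1)$ by (3), and $\|h_N'\|_{L^2(\sigma)}\le2^mM$. Since $\deg h_N'\le N+m+d-1$, Lemma 5 and (1) show that the functions $h_N'/p_N$ are locally uniformly bounded in $D$. Pass to a subsequence along which they converge, and keep to this subsequence from now on. By Lemma 6,

$$G_N:=h_N'/p_N\to G,\qquad B_N:=h_N/\Phi_N\to G\quad\text{in }D .$$

By (6), $|B_N|\le MN^{-3}$ at some point within $N^{-4}$ of $x_j$. Likewise $|G_N|\le MN^{-3}$ at some point within $N^{-4}$ of $y_j$. The derivatives of $B_N$ and $G_N$ are locally uniformly bounded, so

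$$B_N(x_j)=O(N^{-3}),\qquad G_N(y_j)=O(N^{-3}). \tag{7}$$

Thus $G(y_j)=0$ for each $j$, and $G=\omega u_m$ with $u_m$ holomorphic in $D$.

**Step 4: a bound independent of $m$.** Let $\rho_N\in\Pi_{m-1}$ interpolate $G_N$ at $y_1,\dots,y_m$. By (7), $\rho_N\to0$. The function

$$g_N=(h_N'-p_N\rho_N)/\omega$$

is a polynomial of degree at most $N+d-1$, and

$$\|g_N\|_{L^2(\sigma)}=\|h_N'-p_N\rho_N\|_{w_1}\le M+\max_{[-b,b]}|\rho_N/\omega|=M+o(1).$$

Moreover $g_N/p_N=(G_N-\rho_N)/\omega\to u_m$ away from the points $y_j$. Lemma 5 and (1) now give

$$|u_m(z)|\le M\Lambda(z)|\varphi(z)|^{d-1},\qquad z\in D. \tag{8}$$

**Step 5: each pair of bumps imposes one more condition.** We claim that

$$(u_m/q)'(y_j)=0,\qquad 1\le j\le m. \tag{9}$$

Consider the Wronskian

$$W_N=B_N'A_N-B_NA_N'=\frac{h_N'T_N-h_NT_N'}{\Phi_N^2}.$$

It converges in $D$ to $W=\omega^2(u_m'q-u_mq')$.

We have $W_N'=B_N''A_N-B_NA_N''$. Since $A_N(x_j)=0$, (7) gives

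$$W_N(x_j)=O(N^{-3}),\qquad W_N'(x_j)=O(N^{-3}).$$

Since $T_N'(y_j)=0$, (4) and (7) give

$$W_N(y_j)=N\psi(y_j)\,G_N(y_j)\,A_N(y_j)=O(N^{-3}).$$

The third derivatives of the $W_N$ are uniformly bounded near $y_j$, and $y_j-x_j=O(1/N)$. Taylor's formula at $x_j$ therefore yields

$$W_N''(x_j)\,(y_j-x_j)^2=O(N^{-3}).$$

By (4), $W_N''(x_j)=O(1/N)$. Passing to the limit,

$$0=W''(y_j)=2\,\omega'(y_j)^2\,(u_m'q-u_mq')(y_j).$$

This proves (9).

**Step 6: conclusion.** By (8), the sequence $(u_m)$ is a normal family in $D$. Let $u$ be any subsequential limit as $m\to\infty$. By (9), $(u/q)'$ vanishes at every $y_j$. These points accumulate in the connected open set $D\setminus\Gamma$, so $u=cq$ for some constant $c$. But (8) gives $u(z)=O(|z|^{d-1})$ at infinity, so $c=0$. Hence $u_m\to0$ in $D$.

Fix $m$ so large that $q-u_m$ fits $(\Gamma,\ell)$. The zeros of $\omega$ lie in $I$, so $\omega(q-u_m)$ fits as well. Along the subsequence chosen in Step 3 for this $m$,

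$$\frac{\gamma_NS^{[N]}}{\Phi_N}=A_N-B_N\to\omega(q-u_m),\qquad \frac{\gamma_N(S^{[N]})'}{p_N}=\omega q-G_N\to\omega(q-u_m).$$

The denominators have no zeros in $D$. So $S^{[N]}$ and its derivative fit $(\Gamma,\ell)$ for all large $N$ in the subsequence, and $(w_{0,N},w_{1,N})\in U(\Gamma,\ell)$. Together with (5), this proves Proposition 7 and Theorem 1. ∎

## 4. Proof of Theorem 2

We first prove a counting lemma whose constants do not depend on the degree.

**Lemma 8.** *Let $k\ge1$, $r>0$ and $x_0\in\mathbb C$. Let $V$ be holomorphic and zero-free on the closed disc $|z-x_0|\le3r$, with $|V'/V|<k/(12r)$ there. If $u\in\Pi_k\setminus\{0\}$ and $u(x_0)=0$, then $(uV)'$ has at most $k-1$ zeros in $|z-x_0|\le r$.*

*Proof.* We may assume that $x_0=0$ and $r=1$. Put $A=\max_{|z|\le3}|V'/V|$, so that $A<k/12$.

Suppose the conclusion fails. Then there is a monic polynomial $\Omega$ of degree $k$, with all zeros in $|z|\le1$, such that

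$$g=\frac{(uV)'}{\Omega V}=\frac{u'}{\Omega}+\frac{V'}{V}\,\frac u\Omega$$

is holomorphic on $|z|\le3$.

Let $\|\cdot\|_*$ be the $L^2$ norm on the circle $|z|=3$. The function $u'/\Omega$ is holomorphic in $|z|>1$ and vanishes at infinity, so it is orthogonal to $g$ on this circle. Taking the inner product of the last identity with $g$ gives

$$\|g\|_*\le A\,\|u/\Omega\|_* . \tag{10}$$

Since $u(0)=0$, for $|z|=3$ we have

$$\frac{u(z)}{\Omega(z)}=z\int_0^1\frac{\Omega(sz)}{\Omega(z)}\,\frac{V(sz)}{V(z)}\,g(sz)\,ds .$$

If $|c|\le1$, then $|z-c|\ge2$, and so

$$|sz-c|\le s|z-c|+(1-s)\le\Big(1-\frac{1-s}2\Big)|z-c| .$$

Thus $|\Omega(sz)/\Omega(z)|\le e^{-k(1-s)/2}$. Also $|V(sz)/V(z)|\le e^{3A(1-s)}\le e^{k(1-s)/4}$, and $\|g(s\,\cdot)\|_*\le\|g\|_*$. Minkowski's inequality and (10) give

$$\|u/\Omega\|_*\le3\|g\|_*\int_0^1e^{-k(1-s)/4}\,ds\le\frac{12A}{k}\,\|u/\Omega\|_* .$$

As $12A<k$, this forces $u=0$, a contradiction. ∎

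**Proof of Theorem 2(1).** Write $S=S_n$. Let $x_1<\dots<x_\nu$ be the points of local minimum of $|S|$ on $I$, endpoints being allowed. They include all zeros of $S$ in $I$. Between two consecutive such points $|S|$ has a positive local maximum, so $S'$ has at least $\nu-1$ zeros in $I$.

Let $m$ be the number of zeros of $S'$ in $|z|>55$. We show that $m\le\nu-1$. This gives $2m\le n-1$, as required.

Suppose instead that $m\ge\nu$. We shall construct $h\in\Pi_{n-1}$ with $\langle S,h\rangle>0$.

Let $v$ be the real monic factor of $S'$ formed from those $m$ zeros. Choose a real $u\in\Pi_{m-1}\setminus\{0\}$ such that $f=u/v$ satisfies the $m-1$ homogeneous linear conditions

$$\int_{x_i}^{x_{i+1}}Sf'\,dx=0\quad(1\le i<\nu),\qquad f^{(j)}(x_1)=0\quad(1\le j\le m-\nu). \tag{11}$$

Since $S$ has no zero in $(x_i,x_{i+1})$, the function $f'$ vanishes somewhere in each of these intervals. Counting also its zero at $x_1$, we see that $f'$ has at least $m-1$ zeros in $I$.

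We claim that $f$ has no zero in $I$. This is clear if $m=1$. If $m\ge2$ and $u(x_0)=0$ for some $x_0\in I$, apply Lemma 8 with $k=m-1$, $r=2$ and $V=1/v$. Its hypothesis holds because, on $|z|\le7$,

$$|V'/V|<\frac m{48}\le\frac{m-1}{24}.$$

The lemma allows $f'$ at most $m-2$ zeros in $I$, a contradiction. So, after changing the sign of $u$ if necessary, $c:=\min_If>0$.

For $x\in I$ define

$$h(x)=S(x)f(x)-\int_{x_1}^xSf'\,dt .$$

Then $h'=S'f=uS'/v$ is a polynomial of degree at most $n-2$, so $h\in\Pi_{n-1}$. Moreover $S'h'\ge c\,(S')^2$ on $I$. By (11), $h(x_i)=S(x_i)f(x_i)$ for every $i$.

Let $x\in I$ with $S(x)\ne0$. Moving from $x$ in a direction in which $|S|$ decreases, we reach a point $x_i$ such that $|S|$ increases monotonically on the way from $x_i$ to $x$. If $x$ is itself a local minimum, take $x_i=x$. Then

$$\operatorname{sgn}(S(x))\,h(x)=|S(x_i)|f(x_i)+\int_{x_i}^xf\,d|S|\ \ge\ c\,|S(x)| .$$

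Thus $Sh\ge cS^2$ on $I$. It follows that $\langle S,h\rangle\ge c\|S\|^2>0$, which contradicts the orthogonality of $S$ to $\Pi_{n-1}$. ∎

**Proof of Theorem 2(2).** Suppose that $S_n$ has at least $l=\lceil n/2\rceil$ zeros in $|z|>1513$. Write $S_n=uV$, where $V$ is the monic polynomial formed from $l$ of them. Since $S_n$ has a zero $x_0\in I$, we have $u(x_0)=0$. Hence $k:=\deg u=\lfloor n/2\rfloor\ge1$, and $l\le2k$. On $|z|\le169$,

$$|V'/V|<\frac{l}{1344}\le\frac{k}{12\cdot56}.$$

Lemma 8 with $r=56$ shows that $S_n'$ has at most $k-1$ zeros in $|z|\le55$. So it has at least $n-k=l>(n-1)/2$ zeros in $|z|>55$, contrary to part (1). ∎

## 5. Proof of Theorem 3

**Lemma 9.** *Let $F\subset I$ be finite, let $q$ be a real monic polynomial of degree $d\ge1$, and let $n\ge2|F|+2d+1$. There are finite sets $F_0,F_1\subset I$, both containing $F$, with the following property. Whenever $\operatorname{supp}\mu_0=F_0$ and $\operatorname{supp}\mu_1=F_1$, the Sobolev form is positive definite on $\Pi_{n-1}$, and $q$ divides $S_n$.*

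*Proof.* The map $u\mapsto(u/q)'$ is injective on $\Pi_{d-1}$. So the real space

$$\mathcal V=\{(u/q)':u\in\Pi_{d-1}\text{ real}\}$$

has dimension $d$. It consists of rational functions, so the Wronskian of a basis is not identically zero. Choose $\xi\in(-1,1)\setminus F$ at which neither $q$ nor this Wronskian vanishes.

On a sufficiently small interval $J\subset I$ about $\xi$, no nonzero member of $\mathcal V$ has $d$ distinct zeros. Otherwise, Rolle's theorem and compactness of the unit sphere of $\mathcal V$ would give a nonzero member vanishing to order $d$ at $\xi$. We also take $J$ disjoint from $F\cup\mathcal Z(q)$.

Let $Q(x)=\prod_{t\in F}(x-t)^2$. Let $\omega$ be a monic polynomial of degree $n-2|F|-d\ge d+1$ whose zeros are simple and lie in $J$. Put $T=Q\omega q$, which is monic of degree $n$. By Rolle's theorem there are distinct $y_1,\dots,y_d\in J$ with $T'(y_j)=0$ and $T(y_j)\ne0$. Set

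$$F_0=F\cup\mathcal Z(\omega),\qquad F_1=F\cup\{y_1,\dots,y_d\}.$$

Suppose that $h\in\Pi_{n-1}$ is real and $\|h\|=0$. Then $h=Q\omega u$ with $u\in\Pi_{d-1}$. The function $(u/q)'=(h/T)'$ vanishes at every $y_j$, so $u=0$. Hence the form is positive definite on $\Pi_{n-1}$.

Finally, $T$ vanishes on $F_0$ and $T'$ vanishes on $F_1$. So $T$ is orthogonal to every polynomial, and $S_n=T$. ∎

**Proof of Theorem 3(1).** Apply Lemma 9 with $F=\emptyset$ and $d=\lfloor(n-1)/2\rfloor$. Approximate the resulting measures weakly by pairs in $\mathcal W$. By continuity in the moments, their polynomials $S_n$ converge to a polynomial divisible by $q$.

In particular, for any $r>0$ we can arrange that $S_n$ has $d$ zeros in $|z|>15r+1$. Let $V$ be the corresponding factor, and let $x_0\in I$ be a zero of $S_n$. Lemma 8 with $k=n-d>d$ shows that $S_n'$ has at least $d$ zeros in $|z-x_0|>r$. Since $r$ is arbitrary, both counts in Theorem 2 are sharp. ∎

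**Proof of Theorem 3(2).** The pairs of finite, positive, purely atomic measures on $I$ form a complete metric space under the total variation distance. Finitely supported pairs are dense in it.

Let $U_\ell$ be the set of pairs such that, for some $n\ge\ell$, the form is positive definite on $\Pi_{n-1}$ and $S_n$ has at least $n/2-k_n$ zeros in $|z|>R_n$. This set is open.

To see that it is dense, take a finitely supported pair and let $F$ be the union of its supports. Choose $d\ge1$ so large that $n=2|F|+2d+1$ satisfies $n\ge\ell$ and $k_n\ge|F|+\frac12$. Then $d\ge n/2-k_n$. Apply Lemma 9 with $q=(x-R_n-1)^d$. Adding $\varepsilon\sum_{t\in F_i}\delta_t$ to $\mu_i$, for $i=0,1$, gives a pair in $U_\ell$ for every $\varepsilon>0$.

For each open interval in $I$ with rational endpoints, the pairs in which both measures charge that interval also form a dense open set. By Baire's theorem, some pair lies in all these sets and in every $U_\ell$. It has the required properties. ∎

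## 6. Proof of Theorem 4

The case $n=1$ is trivial. Let $n\ge2$ and $S_n'(\zeta)=0$. Define polynomials $h$ and $H$ by

$$h'=\frac{S_n'}{x-\zeta},\qquad H'=h,\qquad \int h\,d\mu_0=\int H\,d\mu_0=0 .$$

Then $h\in\Pi_{n-1}\setminus\{0\}$. Differentiation shows that $S_n-\big((x-\zeta)h-H\big)$ is constant. Constants are orthogonal to $h$, so

$$0=\langle S_n,h\rangle=\int(x-\zeta)|h|^2d\mu_0+\int(x-\zeta)|h'|^2d\mu_1-\int H\overline h\,d\mu_0 .$$

Therefore

$$\zeta=\frac{\int x|h|^2d\mu_0+\int x|h'|^2d\mu_1}{\|h\|^2}-\frac{\int H\overline h\,d\mu_0}{\|h\|^2}.$$

The first fraction lies in $I$. The second has modulus at most $C$, by the Cauchy–Schwarz inequality and the hypothesis applied to $H$. Hence $\operatorname{dist}(\zeta,I)\le C$.

Now let $x_0\in I$ be a zero of $S_n$, and put $r=2+C$. All $n-1$ zeros of $S_n'$ lie in $|z-x_0|\le r$. If $S_n$ had a zero $z_0$ with $|z_0-x_0|>15r$, then Lemma 8 with $V=z-z_0$ and $k=n-1$ would allow at most $n-2$ of them in that disc. So every zero $z_0$ of $S_n$ satisfies $|z_0|\le1+15r=31+15C$. ∎

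**Remark.** The same proof works when $\mu_0$ is arc length on the unit circle and $\mu_1$ is any finite compactly supported measure in $\mathbb C$. In that case $C=1$ and $S_n(0)=0$, and $I$ is replaced by the convex hull of the two supports. So the zeros are bounded for every such $\mu_1$. For this $\mu_0$, boundedness was obtained in [7, 8] under additional hypotheses on $\mu_1$.
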